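\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}[2]{\mathrm{Hom}_{#2}(#1)}
\newcommand{\LICL}{\mathrm{LICL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NO}{Ne\v{s}et\v{r}il and Ossona de Mendez}

\title{A Short Proof of the Dichotomy Hierarchy\\ for Linear Time Homomorphism Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting homomorphisms from a fixed pattern $H$ to a large sparse graph $G$ is a basic task in graph algorithms. Paul-Pena and Seshadhri determined when it can be done in linear time, at every level of a hierarchy that runs from bounded degeneracy to bounded expansion. Suppose the depth $r/2$ minors of the input have bounded density. Linear time is possible if $H$ has no induced cycle of length at least $3(r+2)$, and is otherwise ruled out by the Triangle Detection Conjecture.

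We give a short, self-contained proof of this theorem. The algorithm orders the vertices of $G$ and evaluates one recurrence, which rests on an elementary lemma about centers of graphs without long induced paths. It is deterministic, and its dependence on the density is polynomial. The lower bound is a single reduction that covers all $r$ and all hard patterns.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} from a pattern graph $H$ to an input graph $G$ is a map $V(H)\to V(G)$ that sends edges to edges. We write $\Hom{G}{H}$ for the number of such maps. The pattern is fixed and the input is large, so one would like to compute $\Hom{G}{H}$ in linear time.

Whether this is possible depends on how sparse $G$ is. Let $\LICL(H)$ be the length of a longest induced cycle of $H$, or $0$ if $H$ is a forest. On inputs of bounded degeneracy, the patterns countable in linear time are those with $\LICL(H)<6$, assuming that triangle detection is hard \cite{BPS21,BGLSS22}. On inputs of bounded expansion, every pattern is countable in linear time \cite{NO12}. Paul-Pena and Seshadhri \cite{PS23} connected these two results by an infinite sequence of dichotomies. Their statement involves only one parameter of $H$ and one of $G$, but its proof needs several layers of machinery. This suggests a question.

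\medskip
\emph{Is there a direct argument that leads from short induced cycles to a linear time algorithm?}

\subsection{Main Result}

We give such an argument, together with a direct proof of the matching lower bound. Sparsity is measured by $\nabla_{r/2}(G)$, defined in \S\ref{sec:grad}. Hardness is based on the following assumption.

\begin{conjecture}[Triangle Detection Conjecture \cite{AV14}]\label{conj:tri}
For some constant $\gamma>0$, deciding whether a graph with $m$ edges contains a triangle takes $\Omega(m^{1+\gamma})$ expected time on a word RAM with words of logarithmic size.
\end{conjecture}

\begin{theorem}[Main Theorem, after \cite{PS23}]\label{thm:main}
Fix an integer $r\ge0$ and a pattern $H$, and let $m$ be the number of edges of the input $G$.
\begin{itemize}
\item If $\LICL(H)<3(r+2)$, then a deterministic algorithm computes $\Hom{G}{H}$ in time $f(\nabla_{r/2}(G))\cdot m$, where $f$ is a polynomial that depends only on $r$ and $H$.
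\item If $\LICL(H)\ge3(r+2)$ and Conjecture~\ref{conj:tri} holds, then there is no function $g:\mathbb N\to\mathbb N$ for which $\Hom{G}{H}$ can be computed in time $g(\lceil\nabla_{r/2}(G)\rceil)\cdot o(m^{1+\gamma})$.
\end{itemize}
\end{theorem}

The first item is slightly stronger than in \cite{PS23}, where linear time requires hashing and the deterministic bound is $O(m\log\log m)$. The only outside tools in our proof are the degeneracy ordering and radix sort. A dichotomy for subgraph counting is deduced from this theorem in \cite{PS23}, and we do not repeat that deduction.

\subsection{Shallow Minors and Their Density}\label{sec:grad}

The following is the definition of \cite{NO12,PS23}, with integer and half-integer depths treated together.

\begin{definition}
A graph $M$ is a \emph{depth $r/2$ minor} of $G$ if its vertices can be assigned disjoint subsets of $V(G)$, called \emph{bushes}, with two properties.
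\begin{itemize}
\item Each bush has a \emph{center}, which is within distance $\lceil r/2\rceil$ of all its vertices inside the bush.
\item Each edge of $M$ is \emph{realized} by a path of at most $r+1$ edges between the two centers. This path runs first in one of the two bushes and then in the other.
\end{itemize}
The \emph{grad} $\nabla_{r/2}(G)$ is the maximum of $|E(M)|/|V(M)|$ over these minors.
\end{definition}

\section{Main Ideas}\label{sec:ideas}

Put $t=r+1$, so that the threshold is $3(t+1)$.

\paragraph{One order on the input.} We order $V(G)$ and give each vertex $x$ a short list. The list contains the lowest vertex of every connected set of at most $t+1$ vertices that includes $x$. A homomorphism then induces an order on $V(H)$. Draw an arc from $v$ to $w$ in the pattern if $w$ is the lowest vertex of such a set around $v$. Given the image of $v$, there are few choices for the image of $w$. So the set $R(v)$ of vertices reachable from $v$ has only linearly many possible images. This replaces the labeled products, weighted fraternity functions and pattern extensions of \cite{PS23}.

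\paragraph{One lemma on the pattern.} We show that every component $C$ of $H-R(s)$ contains a vertex $u$ that reaches all neighbors of $C$. To count the maps on $C$, we can therefore list the images of $R(u)$ and recurse on the components of $C\setminus R(u)$. This replaces hub-tree decompositions and unique reachability graphs.

\paragraph{Why multiples of three.} Take two neighbors of $C$ that no other neighbor reaches. They are joined outside $C$ by an induced path of at least $t+1$ edges. An induced path of $2t$ edges inside $C$, attached to them at its ends, would close an induced cycle of length at least
\[
(t+1)+2+2t=3(t+1).
\]
Hence a minimal connected part of $C$ adjacent to all such neighbors has no long induced path. It therefore has small radius, and $u$ is one of its centers.

\paragraph{The lower bound.} We encode triangles along a long induced cycle of $H$ and keep a single copy of every other pattern vertex. Inclusion-exclusion then isolates the intended homomorphisms. This replaces the interpolation over graph products and the case analysis modulo $3$ in \cite{PS23}.

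\section{Related Work}\label{sec:related}

The closest work is \cite{PS23}, to which the theorem and the general plan of counting along augmented orientations are due. Our comparisons refer to its arXiv version. We know of no other proof for $r\ge1$. Later linear time dichotomies concern hypergraphs \cite{PS25} and conjunctive queries \cite{DMPSS26}.

Counting through low outdegree orientations goes back to Chiba and Nishizeki \cite{CN85}. Bressan \cite{Bre21} introduced dynamic programming over reachable sets, and Bera et al.\ \cite{BPS21,BGLSS22} related it to induced cycles when $r=0$. Our recurrence is an instance of Bressan's method, and of Yannakakis's method for acyclic joins \cite{Yan81}.

The order on $G$ witnesses a bounded \emph{weak $t$-coloring number}, a notion of Kierstead and Yang \cite{KY03}. Zhu \cite{Zhu09} bounded these numbers in terms of grads. Our construction is a pared-down form of the transitive fraternal augmentations of \NO{} \cite{NO12}, which Grohe, Kreutzer and Siebertz \cite{GKS17} used to compute such orders. We prove what we need, since both linear time and the exact depth $r/2$ matter here. Reidl and Sullivan \cite{RS20} count patterns by ordering them and using weak reachability, with radius $|V(H)|$.

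The new ingredients are Lemmas~\ref{lem:cover} and~\ref{lem:center}. The latter refines a theorem of Erd\H{o}s, Saks and S\'os \cite{ESS86}, that a connected graph of radius $\rho$ has an induced path on $2\rho-1$ vertices. Like Chung's proof of that theorem, ours joins two shortest paths from a center. Passing to a minimal connected dominating set is a familiar step for graphs without long induced paths; see \cite{CS16}.

The lower bound follows the reduction of Bera, Pashanasangi and Seshadhri for $r=0$ \cite{BPS20,BPS21}, with longer subdivisions as in \cite{PS23}. Removing colors by inclusion-exclusion is standard.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Throughout,
\[
t=r+1,\qquad k=|V(H)|,\qquad n=|V(G)|,\qquad \nabla=\nabla_{r/2}(G).
\]
The constants in $O(\cdot)$ and the polynomials in $\poly(\cdot)$ depend only on $r$ and $H$. Isolated vertices of $G$ can only be images of isolated vertices of $H$, each of which contributes a factor $n$ to the count. So we may discard them and assume $n\le2m$.

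A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. It is \emph{small} if it is connected and has at most $t+1$ vertices. Single vertices and edges are small. We write $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$.

\begin{fact}\label{fact:paths}
Let $Y\subseteq V(G)$. Suppose that paths of at most $t$ edges join distinct pairs of vertices of $Y$, and that their interiors are disjoint from each other and from $Y$. Then there are at most $\nabla|Y|$ of these paths.
\end{fact}

\begin{proof}
Divide the at most $r$ inner vertices of each path as evenly as possible between its two ends. This gives a depth $r/2$ minor with centers $Y$ and one edge per path.
\end{proof}

\begin{fact}[Degeneracy ordering \cite{MB83}]\label{fact:degen}
Suppose every subgraph of a graph has at most $\alpha$ times as many edges as vertices. Repeatedly deleting a vertex of minimum degree yields, in linear time, an order in which each vertex has at most $2\alpha$ lower neighbors. (The first vertex deleted is the highest.)
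\end{fact}

Radix sort orders $q$ tuples of $O(1)$ vertices of $G$ in time $O(q+n)$. All our counts are $O(n^k)$ and fit in $O(1)$ words.

\section{Proving the Upper Bound}\label{sec:upper}

We state the two lemmas behind the algorithm and deduce the upper bound from them. Their proofs occupy \S\S\ref{sec:order}--\ref{sec:count}.

\begin{theorem}\label{thm:upper}
If $\LICL(H)<3(t+1)$, then $\Hom{G}{H}$ can be computed deterministically in time $\poly(\nabla)\cdot m$.
\end{theorem}

\begin{lemma}\label{lem:order}
In time $\poly(\nabla)\cdot m$ one can compute a linear order on $V(G)$, and lists $W(x)\subseteq V(G)$ of size $\poly(\nabla)$, such that $\min X\in W(x)$ whenever $X$ is small and $x\in X$.
\end{lemma}

Fix this order and these lists. Also number the vertices of $H$, so that pairs in $V(G)\times V(H)$ can be compared lexicographically.

\begin{definition}[Types and valid maps]\label{def:type}
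For a linear order $\sigma$ on $V(H)$, let $D_\sigma$ be the digraph with an arc from each vertex of each small set of $H$ to the $\sigma$-lowest vertex of that set, omitting loops. A \emph{type} is a digraph of this form.

Given a type $D$, a map $\phi$ from a subset of $V(H)$ to $V(G)$ is \emph{valid} if every arc $v\to w$ of $D$ within its domain satisfies:
\begin{enumerate}
\item[(i)] $(\phi(w),w)<(\phi(v),v)$;
\item[(ii)] $\phi(w)\in W(\phi(v))$;
\item[(iii)] $\phi(v)\phi(w)\in E(G)$ if $vw\in E(H)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:count}
Suppose $\LICL(H)<3(t+1)$ and every list $W(x)$ has size at most $d$. For each type, the valid maps on $V(H)$ can be counted deterministically in time $\poly(d)\cdot m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Every edge of $H$ is an arc of every type in one direction, so a valid map on $V(H)$ is a homomorphism. We show that every homomorphism $\phi$ is valid for exactly one type.

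Let $\tau$ order $V(H)$ by the pairs $(\phi(v),v)$. For $D_\tau$, conditions (i) and (iii) are immediate. Condition (ii) follows from Lemma~\ref{lem:order}, because $\phi$ maps a small set to a small set, and maps its $\tau$-lowest vertex to the lowest vertex of the image. Conversely, suppose $\phi$ is valid for $D_\sigma$. By (i), the $\sigma$-lowest vertex of every small set is also its $\tau$-lowest vertex, so $D_\sigma=D_\tau$.

Thus $\Hom{G}{H}$ is the sum of the counts of Lemma~\ref{lem:count} over the at most $k!$ distinct types.
\end{proof}

\section{Ordering the Input Graph}\label{sec:order}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Given lists $L(x)\subseteq V(G)$, a \emph{sink} of a set $X$ is a vertex of $X$ that is on the list of every member of $X$. Call the lists \emph{$\ell$-good} if every connected set of at most $\ell$ vertices has a sink. The lists $L(x)=\{x\}$ are $1$-good. We give a round that turns $\ell$-good lists of size at most $d$ into $(\ell+1)$-good lists, for $1\le\ell\le t$.

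\medskip\noindent\emph{The round.}
For distinct vertices $x,y$, let $G_{xy}$ be the subgraph of $G$ induced by $x$, $y$ and the vertices whose lists contain both. Let $F$ be the graph on $V(G)$ in which $x$ and $y$ are adjacent if their distance in $G_{xy}$ is at most $t$. Order $F$ by Fact~\ref{fact:degen}, and put
\[
L'(x)=\{\text{lower neighbors of $x$ in $F$}\}\ \cup\bigcup_{z\in L(x)}L(z).
\]
Since $x\in L(x)$, we have $L(x)\subseteq L'(x)$.

\medskip\noindent\emph{The new lists are $(\ell+1)$-good.}
Let $X$ be connected with $|X|=\ell+1$, and let $x,y$ be two leaves of a spanning tree of $G[X]$. Then $X-y$ has a sink $x'$ and $X-x$ has a sink $y'$. If $x'\neq x$, then $x'\in L(x)$ and $y'\in L(x')$. So $y'\in L'(x)$, and $y'$ is a sink of $X$ for $L'$. The case $y'\ne y$ is symmetric. Otherwise $x'=x$ and $y'=y$, so every other vertex of $X$ lists both $x$ and $y$. Then $X\subseteq V(G_{xy})$, so $xy\in E(F)$. The lower of $x,y$ in the order of $F$ is a sink of $X$ for $L'$.

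\medskip\noindent\emph{The new lists are short.}
For each edge $xy$ of $F$, fix an $x$--$y$ path of at most $t$ edges in $G_{xy}$. A vertex is interior to at most $d^2$ of these paths, since it lists both ends of each. Let $Y\subseteq V(G)$ and consider the paths of the edges of $F[Y]$. At most $d^2|Y|$ of them have an inner vertex in $Y$. Each remaining path shares an inner vertex with at most $(t-1)d^2$ others. So we can greedily choose at least a $1/(td^2)$ fraction of the remaining paths with disjoint interiors. By Fact~\ref{fact:paths} we choose at most $\nabla|Y|$ paths. Hence
\[
|E(F[Y])|\le d^2(1+t\nabla)|Y|,\qquad\text{and so}\qquad |L'(x)|\le d^2(3+2t\nabla).
\]

\noindent\emph{The round is fast.}
An edge $zz'$ of $G$ lies in $G_{xy}$ only if $\{x,y\}$ equals $\{z,z'\}$ or is contained in $L(z)$ or in $L(z')$. For each edge, test these at most $2d^2+1$ pairs, and group the results by pair using radix sort. This builds every $G_{xy}$ that has an edge. A breadth-first search in each gives $F$. The round takes time $\poly(d,\nabla)\cdot m$.

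\medskip\noindent\emph{The order.}
After $t$ rounds we have $(t+1)$-good lists $L$ of size at most $d=\poly(\nabla)$. Let $F^*$ join each vertex to the other vertices on its list, and order $V(G)$ by applying Fact~\ref{fact:degen} to $F^*$ with $\alpha=d$. Let $W(x)$ consist of the vertices of $L(x)$ and their lower neighbors in $F^*$. Then $|W(x)|\le d(2d+1)$. Let $X$ be small with sink $w$, and let $x\in X$. The vertex $w$ is on the lists of both $x$ and $\min X$. So $\min X$ is either $w$ or a lower neighbor of $w$ in $F^*$, and in both cases it belongs to $W(x)$.
\end{proof}

\section{Reachability and the LICL}\label{sec:licl}

Fix a type $D=D_\sigma$; ``lower'' now refers to $\sigma$. Arcs point downwards, so $D$ is acyclic. We say that $v$ \emph{reaches} $w$ if $D$ has a directed path, possibly trivial, from $v$ to $w$. Let $R(v)$ be the set of vertices that $v$ reaches, let $R(C)=\bigcup_{v\in C}R(v)$, and let $U(w)$ be the set of vertices that reach $w$. Adjacency and connectivity always refer to $H$. We use two properties of $D$.
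\begin{itemize}
\item[(P1)] Every vertex of a small set reaches the lowest vertex of that set.
\item[(P2)] Every set $U(w)$ is connected.
\end{itemize}
The first holds by definition. For the second, take a directed path from $v$ to $w$. Each of its arcs comes from a small set, which contains both ends of the arc and lies in $U(w)$ by (P1). These sets connect $v$ to $w$. (The sets $R(v)$, in contrast, need not be connected.)

The goal of this section is the following lemma.

\begin{lemma}\label{lem:cover}
Suppose $\LICL(H)<3(t+1)$. Let $s\in V(H)$ and let $C$ be the vertex set of a component of $H-R(s)$. Then $N(C)\subseteq R(u)$ for some $u\in C$.
\end{lemma}

\subsection{Centers of Ordered Graphs}

\begin{lemma}\label{lem:center}
Let $J$ be a connected graph with linearly ordered vertices and no induced path of $2t$ edges. Then $J$ has a vertex $u$ such that every vertex is within distance $t-1$ of $u$ or of a lower neighbor of $u$.
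\end{lemma}

\begin{proof}
Let $u$ be the highest of the vertices that minimize
\[
\Phi(u)=\sum_{a\in V(J)}\max\{\dist(u,a),\,t\}.
\]
Call $a$ \emph{far} if $\dist(u,a)\ge t$. For such $a$, let $S(a)$ be the nonempty set of neighbors of $u$ that lie on a shortest $u$--$a$ path. Fix a far vertex $v$. We must find a lower neighbor of $u$ within distance $t-1$ of $v$. Among the far vertices $b$ with $S(b)\subseteq S(v)$, choose one with $S(b)$ inclusion-minimal, and take $p\in S(b)$.

We claim that $\dist(p,a)\le\dist(u,a)$ for every far $a$. Suppose this fails for $a$. Then $p\notin S(a)$, so by minimality there is some $q\in S(a)\setminus S(b)$. Take shortest paths $u\,p_1p_2\cdots$ from $u$ to $b$ and $u\,q_1q_2\cdots$ from $u$ to $a$, with $p_1=p$ and $q_1=q$. Suppose some $p_i$ and $q_j$ are equal or adjacent.
\begin{itemize}
\item If $i\le j$, then $\dist(p,a)\le(i-1)+1+(\dist(u,a)-j)\le\dist(u,a)$, against the choice of $a$.
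\item If $i>j$, then $\dist(q,b)\le(j-1)+1+(\dist(u,b)-i)<\dist(u,b)$, against $q\notin S(b)$.
\end{itemize}
So the two paths together form an induced path with at least $2t$ edges. This contradiction proves the claim.

If $a$ is not far, then $\dist(p,a)\le t$. Thus each term of $\Phi(p)$ is at most the corresponding term of $\Phi(u)$, and by the choice of $u$ all corresponding terms are equal. In particular $p$ also minimizes $\Phi$, so $p$ is lower than $u$. Since $p\in S(v)$, we have $\dist(p,v)=\dist(u,v)-1$. Equality of the terms for $v$ now forces $\dist(u,v)=t$, so $\dist(p,v)=t-1$.
\end{proof}

\subsection{Reaching the Neighbors of a Component}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Note that $N(C)\subseteq R(s)$. Let $B$ consist of the vertices of $N(C)$ that no other vertex of $N(C)$ reaches. Since $D$ is acyclic, $N(C)\subseteq R(B)$, and it suffices to find $u\in C$ that reaches all of $B$. Let $K$ be an inclusion-minimal connected subset of $C$ with $B\subseteq N(K)$.

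\medskip\noindent\emph{$H[K]$ has no induced path of $2t$ edges.}
Suppose it has one, and let $P$ be a longest induced path in $H[K]$, with ends $x\neq y$. The set $K-x$ is connected. Otherwise $x$ would have a neighbor in a component of $K-x$ that misses $P$, and this neighbor would extend $P$. By the minimality of $K$, some $a\in B$ has $x$ as its only neighbor in $K$. Likewise, some $b\in B$ has $y$ as its only neighbor in $K$. Clearly $a\ne b$.

The set $U(a)$ contains $s$, and it meets $N(C)$ only in $a$. By (P2) it contains an $s$--$a$ path. This path starts outside $C$ and could enter $C$ only through $N(C)$, so it meets $C\cup N(C)$ only in $a$. There is such a path for $b$ as well. Let $Q$ be a shortest $a$--$b$ path in the subgraph of $H$ induced by the vertices of these two paths. Then $Q$ is induced, lies in $U(a)\cup U(b)$, and has no inner vertex in $C\cup N(C)$.

If $Q$ had at most $t$ edges, then by (P1) both $a$ and $b$ would reach its lowest vertex. That vertex lies in $U(a)\cup U(b)$, so one of $a,b$ would reach the other, against the definition of $B$. Hence $Q$ has at least $t+1$ edges. Now $P$, $Q$ and the edges $ax$, $by$ form an induced cycle of length at least $2t+(t+1)+2=3(t+1)$, a contradiction.

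\medskip\noindent\emph{A center of $H[K]$ reaches $B$.}
Let $u$ be given by Lemma~\ref{lem:center} for $H[K]$, and let $a\in B$. Some neighbor of $a$ is joined, by a path of at most $t-1$ edges in $H[K]$, to a vertex $p$ that is $u$ or a lower neighbor of $u$. This path together with $a$ is a small set. By (P1) its lowest vertex lies in $R(a)\subseteq R(s)$, hence outside $C$. So the lowest vertex is $a$. Using (P1) twice more, $p$ reaches $a$ and $u$ reaches $p$.
\end{proof}

\section{The Counting Recurrence}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call $C$ a \emph{region} if it is $V(H)$ or the vertex set of a component of some $H-R(s)$, and let $\partial C=R(C)\setminus C$. For $\psi:\partial C\to V(G)$, let $T_C(\psi)$ be the number of valid maps on $R(C)$ that extend $\psi$. We want the single entry of $T_{V(H)}$.

For any region $C$ and any $w\in\partial C$, the connected set $U(w)$ meets both $C$ and its complement, so it meets $N(C)$. Therefore
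\begin{equation}\label{eq:boundary}
\partial C\subseteq R(N(C)).
\end{equation}

Given a region $C$, choose $u\in C$ with $N(C)\subseteq R(u)$. Lemma~\ref{lem:cover} provides such a vertex, and for $C=V(H)$ any vertex will do. Let $C_1,\dots,C_j$ be the vertex sets of the components of $H[C\setminus R(u)]$. Then $N(C_i)\subseteq R(u)$, so each $C_i$ is a region. By \eqref{eq:boundary}, the sets $\partial C$ and $\partial C_i$ all lie in $R(u)$. Thus $R(C)$ is the disjoint union of $R(u),C_1,\dots,C_j$. Every arc within $R(C)$ lies within $R(u)$ or within some $R(C_i)=C_i\cup\partial C_i$. Validity is a condition on individual arcs, so
\begin{equation}\label{eq:rec}
T_C(\psi)=\sum_{\substack{\chi\text{ valid on }R(u)\\ \chi|_{\partial C}=\psi}}\ \prod_{i=1}^{j}T_{C_i}\bigl(\chi|_{\partial C_i}\bigr).
\end{equation}

To list the valid maps on $R(u)$, follow a spanning tree of arcs directed away from $u$. There are $n$ choices for the image of $u$ and, by (ii), at most $d$ for each later vertex. This gives at most $nd^{k-1}$ candidates. Each can be checked in time $O(d)$. For (iii), we store the lower neighbors of each $x\in V(G)$; they lie in $W(x)$, so there are at most $d$.

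Store each table as the list of its nonzero entries, of which there are at most $nd^{k-1}$ by \eqref{eq:rec}. For each $i$, sort the maps $\chi$ by $\chi|_{\partial C_i}$ and merge them with the sorted table $T_{C_i}$. Then sort by $\chi|_{\partial C}$ and add up the products. With radix sort, this evaluates \eqref{eq:rec} for all $\psi$ in time $\poly(d)\cdot n$. The recursion visits at most $k$ regions, since the chosen vertices $u$ are distinct.
\end{proof}

\section{Lower Bound}\label{sec:lower}

The next theorem, together with Theorem~\ref{thm:upper}, completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Suppose $\LICL(H)\ge3(t+1)$. From a graph $G$ with $m$ edges one can build, in time $O(m)$, a family of $2^k$ graphs of size $O(m)$ with $\nabla_{r/2}\le k+2$. Their $H$-homomorphism counts determine, in constant time, whether $G$ has a triangle.
\end{theorem}

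Indeed, $g(\lceil\nabla_{r/2}\rceil)$ is bounded by a constant on these graphs. An algorithm as in the second item of Theorem~\ref{thm:main} would therefore detect triangles in time $o(m^{1+\gamma})$, against Conjecture~\ref{conj:tri}.

\paragraph{The construction.} Let $Z$ be an induced cycle of $H$ of length at least $3(t+1)$. Cut it at three vertices $z_1,z_2,z_3$ into paths $Z_1,Z_2,Z_3$ of at least $t+1$ edges each, where $Z_i$ runs from $z_i$ to $z_{i+1}$ and $z_4=z_1$. We build a graph $G^*$ in which every vertex is a copy of a vertex of $H$, called its \emph{color}.
\begin{itemize}
\item For each $i$ and each $x\in V(G)$, create a copy $(z_i,x)$ of $z_i$. These vertices are the \emph{corners}.
\item For each $i$ and each ordered pair $(x,y)$ with $xy\in E(G)$, join $(z_i,x)$ to $(z_{i+1},y)$ by a copy of $Z_i$ with new inner vertices.
\item For each $w\in V(H)\setminus V(Z)$, create one copy of $w$, called an \emph{apex}. Join it to all vertices whose color is adjacent to $w$ in $H$.
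\end{itemize}
The graph $G^*$ has size $O(m)$, and the coloring $c:G^*\to H$ is a homomorphism.

\begin{claim}\label{clm:sparse}
$\nabla_{r/2}(G^*)\le k+2$.
\end{claim}

\begin{proof}
Let $M$ be a depth $r/2$ minor of $G^*$. At most $k$ bushes contain an apex, and they account for at most $k|V(M)|$ edges of $M$. Every other edge is realized by a path of at most $t$ edges in $G^*$ with the apices deleted. In that graph the corners are pairwise more than $t$ apart, and all other vertices have degree $2$. So the path avoids corners within one of its two bushes, and we charge the edge to that bush. A path that starts at the center of a bush and uses only vertices of degree $2$ until it leaves the bush is determined, up to that point, by its first edge. Hence each bush is charged at most twice.
\end{proof}

\begin{claim}\label{clm:triangle}
$G$ has a triangle if and only if some homomorphism $H\to G^*$ uses every color.
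\end{claim}

\begin{proof}
Given a triangle $x_1x_2x_3$, put $x_4=x_1$. Map each $Z_i$ to its copy from $(z_i,x_i)$ to $(z_{i+1},x_{i+1})$, and map all other vertices to their apices. Since $Z$ is induced, every edge outside $Z$ has an end that is mapped to an apex. So this map is a homomorphism, and it uses every color.

Conversely, let $\phi$ use every color. Then $c\circ\phi$ is a bijective homomorphism from the finite graph $H$ to itself, and hence an automorphism. Composing $\phi$ with its inverse, we may assume that $\phi(v)$ has color $v$ for all $v$. Write $\phi(z_i)=(z_i,x_i)$. An inner vertex of a copy of $Z_i$ has only two neighbors that are not apices, both on that copy. So $\phi$ maps $Z_i$ onto a single copy, which means that $x_ix_{i+1}\in E(G)$. Thus $x_1x_2x_3$ is a triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $S\subseteq V(H)$, let $G^*_S$ be the subgraph of $G^*$ induced by the vertices with color in $S$. By Claim~\ref{clm:sparse}, each of these $2^k$ graphs has $\nabla_{r/2}\le k+2$. By inclusion-exclusion, the number of homomorphisms $H\to G^*$ that use every color is
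\[
\sum_{S\subseteq V(H)}(-1)^{k-|S|}\,\Hom{G^*_S}{H}.
\]
By Claim~\ref{clm:triangle}, this number is positive exactly when $G$ has a triangle.
\end{proof}

\begin{thebibliography}{DMP$^+$26}

\bibitem[AV14]{AV14}
A.~Abboud and V.~Vassilevska Williams.
Popular conjectures imply strong lower bounds for dynamic problems.
In \emph{FOCS}, 2014.

\bibitem[BGL$^+$22]{BGLSS22}
S.~K. Bera, L.~Gishboliner, Y.~Levanzov, C.~Seshadhri, and A.~Shapira.
Counting subgraphs in degenerate graphs.
\emph{J. ACM}, 69(3), 2022.

\bibitem[BPS20]{BPS20}
S.~K. Bera, N.~Pashanasangi, and C.~Seshadhri.
Linear time subgraph counting, graph degeneracy, and the chasm at size six.
In \emph{ITCS}, 2020.

\bibitem[BPS21]{BPS21}
S.~K. Bera, N.~Pashanasangi, and C.~Seshadhri.
Near-linear time homomorphism counting in bounded degeneracy graphs: the barrier of long induced cycles.
In \emph{SODA}, 2021.

\bibitem[Bre21]{Bre21}
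M.~Bressan.
Faster algorithms for counting subgraphs in sparse graphs.
\emph{Algorithmica}, 83, 2021.

\bibitem[CN85]{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14(1), 1985.

\bibitem[CS16]{CS16}
E.~Camby and O.~Schaudt.
A new characterization of $P_k$-free graphs.
\emph{Algorithmica}, 75, 2016.

\bibitem[DMP$^+$26]{DMPSS26}
K.~Deeds, T.~C. Merkl, D.~Paul-Pena, C.~Seshadhri, and V.~Surianarayanan.
Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints.
arXiv:2612.07381, 2026.

\bibitem[ESS86]{ESS86}
P.~Erd\H{o}s, M.~Saks, and V.~T. S\'os.
Maximum induced trees in graphs.
\emph{J. Combin. Theory Ser. B}, 41:61--79, 1986.

\bibitem[GKS17]{GKS17}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM}, 64(3), 2017.

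\bibitem[KY03]{KY03}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
\emph{Order}, 20, 2003.

\bibitem[MB83]{MB83}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{J. ACM}, 30(3), 1983.

\bibitem[NO12]{NO12}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
\emph{Sparsity: Graphs, Structures, and Algorithms}.
Springer, 2012.

\bibitem[PS23]{PS23}
D.~Paul-Pena and C.~Seshadhri.
A dichotomy hierarchy characterizing linear time subgraph counting in bounded degeneracy graphs.
arXiv:2311.09584, 2023. Conference version in \emph{SODA}, 2025.

\bibitem[PS25]{PS25}
D.~Paul-Pena and C.~Seshadhri.
Near-linear time subhypergraph counting in bounded degeneracy hypergraphs.
arXiv:2510.16330, 2025.

\bibitem[RS20]{RS20}
F.~Reidl and B.~D. Sullivan.
A color-avoiding approach to subgraph counting in bounded expansion classes.
arXiv:2001.05236, 2020.

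\bibitem[Yan81]{Yan81}
M.~Yannakakis.
Algorithms for acyclic database schemes.
In \emph{VLDB}, 1981.

\bibitem[Zhu09]{Zhu09}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
\emph{Discrete Math.}, 309, 2009.

\end{thebibliography}

\end{document}
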